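\documentclass[10pt]{amsart}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks]{hyperref}

\DeclareMathOperator{\Vor}{Vor}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sE}{\mathsf{E}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Coloring root lattices and the Leech lattice by counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Dutour Sikiri\'c, Madore, Moustrou, and Vallentin tabulated the
  chromatic numbers of the Voronoi tessellations of the root lattices,
  their duals, and the Leech lattice. Their proof uses several computer
  searches and the solution of the sphere packing problem in
  dimension~$24$.

  We give a short elementary proof of every entry of their table except
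  one. That entry, $\chi(\sE_7)=14$, is false. We show that
  $\chi(\sE_7)$ is $15$ or $16$, but we do not decide which.

  An appendix derives Serre's minima of the adjoint characters of
  $\sE_6$, $\sE_7$, $\sE_8$ from the positivity of explicit matrices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The Voronoi cells of a lattice $\Lambda\subseteq\RR^n$ tile space. A
vector $v\in\Lambda$ is a \emph{strict Voronoi vector} if its cell has a
facet in common with the cell of the origin, and $\Vor(\Lambda)$ is the
set of these vectors. Let $G(\Lambda)$ be the graph on $\Lambda$ in which
$v$ and $w$ are adjacent when $v-w\in\Vor(\Lambda)$. Its chromatic number
$\chi(\Lambda)$ was introduced by Dutour Sikiri\'c, Madore, Moustrou, and
Vallentin \cite{DMMV}. It has since been computed for all four-dimensional
lattices \cite{VWZ}. We return to two questions about the lattices studied
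in \cite{DMMV}.

\subsection{The table of chromatic numbers}

\textit{Can the chromatic numbers of the root lattices, their duals, and
the Leech lattice be found by hand?}

Write $\frac12H_n$ for the graph of the half cube. Its vertices are the
vectors of even weight in $\{0,1\}^n$, and two of them are adjacent when
they differ in exactly two coordinates.

\begin{theorem}\label{thm:main}
The lattices in Table~\ref{table:main} have the chromatic numbers listed
there. The chromatic number of an orthogonal sum is the largest chromatic
number of a summand.
\end{theorem}

\begin{table}[h]
\begin{tabular}{ccl}
\textit{lattice} & \textit{chromatic number} & \textit{proof}\\
\hline\\[-2ex]
$\ZZ^n$ & $2$ & Lemma~\ref{lem:sum}\\
$\sA_n$, $\sA_n^*$ & $n+1$ & Thm.~\ref{thm:A}\\
$\sD_n$ \ ($n\ge4$) & $\chi(\frac12H_n)$ & Thm.~\ref{thm:D}\\
$\sD_n^*$ \ ($n\ge4$) & $4$ & Thm.~\ref{thm:D}\\
$\sE_6$ & $9$ & Thm.~\ref{thm:E6}\\
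$\sE_7$ & $15$ or $16$ & Thm.~\ref{thm:E7}\\
$\sE_6^*$, $\sE_7^*$ & $16$ & Thm.~\ref{thm:duals}\\
$\sE_8$ & $16$ & Thm.~\ref{thm:E8Leech}\\
$\Lambda_{24}$ & $4096$ & Thm.~\ref{thm:E8Leech}\\[1ex]
\end{tabular}
\caption{Table~1 of \cite{DMMV}, with the entry for $\sE_7$ corrected.}
\label{table:main}
\end{table}

This is the main result of \cite{DMMV} with one change. The value given
there for $\sE_7$ is $14$, and Theorem~\ref{thm:E7} shows that no coloring
with $14$ colors exists. So the published statement cannot be proved in
full. Remark~\ref{rem:error} locates the faulty step. We prove all other
entries as stated, and we leave open whether $\chi(\sE_7)$ is $15$
or~$16$.

In \cite{DMMV} the lower bound for $\Lambda_{24}$ comes from its
optimality as a sphere packing \cite{CKMRV}. The one for $\sE_8$ comes
either from Viazovska's theorem \cite{Viazovska} or from a spectral bound
evaluated by computer. The coloring of $\sE_6$ is extracted from a
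classification of the colorings of the Schl\"afli graph. The lattices
$\sE_6^*$ and $\sE_7^*$ require an enumeration of sublattices, two linear
programs, and a SAT solver run on a graph with $16384$ vertices.

Two observations replace most of this. First, minimal vectors of the same
color have nonpositive inner products, so there are at most $2n$ of them.
This gives the lower bounds
\[
1+\frac{240}{16}=16 \qquad\text{and}\qquad 1+\frac{196560}{48}=4096
\]
for $\sE_8$ and $\Lambda_{24}$. Second, $G(\sE_6^*)$ is a subgraph of
$G(\sE_7^*)$, which is a subgraph of $G(\sE_8)$. Both duals are therefore
settled by one count in $\sE_6^*$. We quote only Voronoi's description of
$\Vor(\Lambda)$ and textbook facts about the lattices themselves.

Several ingredients come from \cite{DMMV}: coloring $\Lambda_{24}$ by the
cosets of a copy of $\sqrt2\Lambda_{24}$, the use of the Schl\"afli and
Gosset polytopes, and the choice of the $127$-vertex subgraph of
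$G(\sE_6^*)$. Our treatment of orthogonal sums and of the infinite
families is essentially theirs, and is included for completeness. The
bound $2n$ is classical \cite{Rankin}. It also appears in Conway's
analysis of $\Lambda_{24}/2\Lambda_{24}$ \cite[Chapters~10 and~12]{CS},
and the identity $196560=48\cdot4095$ is familiar from work on sublattices
isometric to $\sqrt2\Lambda_{24}$, see \cite{NP}.

\subsection{The spectral bound}

\textit{Is there an equally short way to evaluate the spectral bound?}

For a root lattice with set of roots $R$, the spectral lower bound of
\cite{DMMV} is $1-|R|/\min\mathcal F$, where
$\mathcal F(x)=\sum_{r\in R}e^{2\pi i\,r\cdot x}$. The minima were
announced by Serre \cite{Serre} in terms of characters of compact Lie
groups. The proofs for $\sE_6$, $\sE_7$, $\sE_8$ in \cite{DMMV} and in the
work of Garibaldi, Guralnick, and Rains \cite{GGR} locate critical points
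by computer algebra; Serre did such calculations by hand. Metzlaff
\cite{Metzlaff} recently treated $\sE_8$ using orbit spaces and branching
formulas, continuing \cite{HMMR}.

Theorem~\ref{thm:main} does not need these minima. Since they form the
other main computation of \cite{DMMV}, we give a direct proof in
Appendix~\ref{app:serre}.

\section{Background and simple bounds}

\subsection{Voronoi vectors}

The \emph{norm} of $v$ is $v\cdot v$. The least nonzero norm in $\Lambda$
is denoted by $\mu$, and the vectors of norm $\mu$ are called
\emph{minimal}. By a theorem of Voronoi \cite[Chapter~21,
Theorem~10]{CS}, a nonzero $v\in\Lambda$ lies in $\Vor(\Lambda)$ exactly
when $\pm v$ are the only shortest vectors of $v+2\Lambda$. We use the
following standard reformulation.

\begin{lemma}\label{lem:vor}
A nonzero $v\in\Lambda$ lies in $\Vor(\Lambda)$ if and only if there is no
decomposition $v=a+b$ with $a,b\in\Lambda\setminus\{0\}$ and
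$a\cdot b\ge0$. In particular, $\Vor(\Lambda)$ contains every nonzero
vector of norm less than $2\mu$.
\end{lemma}

\begin{proof}
The elements of $v+2\Lambda$ other than $\pm v$ are the vectors $a-b$ with
$v=a+b$ and $a,b\in\Lambda\setminus\{0\}$. Moreover
$\|a+b\|^2-\|a-b\|^2=4\,a\cdot b$.
\end{proof}

\begin{lemma}\label{lem:sum}
If $\Lambda=\Lambda_1\perp\Lambda_2$, then
$\Vor(\Lambda)=\Vor(\Lambda_1)\cup\Vor(\Lambda_2)$ and
$\chi(\Lambda)=\max\{\chi(\Lambda_1),\chi(\Lambda_2)\}$. In particular,
$\chi(\ZZ^n)=\chi(\ZZ)=2$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:vor} gives
$\Vor(\Lambda)\subseteq\Vor(\Lambda_1)\cup\Vor(\Lambda_2)$. If
$v\in\Vor(\Lambda_1)$ and $v=a+b$, then the components satisfy
$a\cdot b=a_1\cdot b_1-\|a_2\|^2$, which is negative unless $a=0$ or
$b=0$. So $v\in\Vor(\Lambda)$, and likewise for $\Lambda_2$. Thus
$G(\Lambda)$ contains both $G(\Lambda_i)$, and colorings $c_1,c_2$ of
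these with values in $\ZZ/k\ZZ$ give the coloring
$v\mapsto c_1(v_1)+c_2(v_2)$ of $G(\Lambda)$.
\end{proof}

\subsection{An upper bound from complex structures}

\begin{lemma}\label{lem:J}
If an $n$-dimensional lattice $\Lambda$ has an isometry $J$ with
$J^2=-1$, then $\chi(\Lambda)\le2^{n/2}$.
\end{lemma}

\begin{proof}
We have $u\cdot Ju=Ju\cdot J^2u=-u\cdot Ju$, so $u$ and $Ju$ are
orthogonal. Hence $1+J$ multiplies lengths by $\sqrt2$, and $(1+J)\Lambda$
has index $2^{n/2}$ in $\Lambda$. By Lemma~\ref{lem:vor} no vector $u+Ju$
lies in $\Vor(\Lambda)$, so the cosets of $(1+J)\Lambda$ can serve as
color classes.
\end{proof}

\subsection{Obtuse sets}

Call a set of nonzero vectors \emph{obtuse} if any two distinct members
have inner product at most $0$.

\begin{lemma}[\cite{Rankin}]\label{lem:obtuse}
An obtuse set in $\RR^n$ has at most $2n$ elements.
\end{lemma}

\begin{proof}
Fix a member $v$. At most two members lie on the line $\RR v$. The others
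have nonzero projections to $v^\perp$, with inner products
$x\cdot y-(x\cdot v)(y\cdot v)/(v\cdot v)\le0$. These projections are
therefore distinct and form an obtuse set. Apply induction on~$n$.
\end{proof}

\subsection{The exceptional root lattices and their duals}
\label{ssec:E}

A \emph{root lattice} is an even lattice generated by its \emph{roots},
the vectors of norm $2$. For the standard facts below see
\cite[Chapter~4]{CS} and \cite{Bourbaki}. Let $\sD_n$ be the lattice of
vectors in $\ZZ^n$ with even coordinate sum, and let
$\sE_8=\sD_8\cup((\frac12,\dots,\frac12)+\sD_8)$. The $240$ roots of
$\sE_8$ are the vectors $\pm e_i\pm e_j$ and the vectors $(\pm\frac12)^8$
with an even number of minus signs. For $n=6,7$ put
\[
\sE_n=\{x\in\sE_8: x_n=\dots=x_8\},\qquad
L_n=\{x\in\sE_8: x_n\ge\dots\ge x_8\ge x_n-1\}.
\]
The lattices $\sE_6$ and $\sE_7$ have $72$ and $126$ roots, and
determinants $3$ and $2$. The orthogonal projection $\pi_n$ onto the span
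of $\sE_n$ replaces each of $x_n,\dots,x_8$ by their mean. Since $\sE_8$
is unimodular, $\pi_n(\sE_8)=\sE_n^*$. Set $\mu_6=\frac43$ and
$\mu_7=\frac32$.

\begin{lemma}\label{lem:lift}
For $n=6,7$ the map $\pi_n\colon L_n\to\sE_n^*$ is a bijection. For
$x,y\in L_n$, the difference $\|x-y\|^2-\|\pi_n(x-y)\|^2$ equals $0$ if
$x-y\in\sE_n$, and $2-\mu_n$ otherwise.
\end{lemma}

\begin{proof}
A fiber of $\pi_n$ in $\sE_8$ is obtained from any of its points by moving
integer amounts among the coordinates $x_n,\dots,x_8$. Exactly one point
of the fiber has these coordinates as equal as possible and in decreasing
order. This proves the first claim. For $x,y\in L_n$, the last $9-n$
coordinates of $x-y$ differ from each other by at most $1$. If they are
not all equal, then their squared deviations from the mean add up to
$\frac23$ for $n=6$ and to $\frac12$ for $n=7$.
\end{proof}

Taking $y=0$, we see that the norms in $\sE_n^*$ lie in
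$\{0,\mu_n,2,2+\mu_n,4,\dots\}$, and that the vectors of norm $2$ are the
roots of $\sE_n$. The minimal vectors are the images of the roots in
$L_n\setminus\sE_n$.

For $n=7$ they form a set $M_7=-M_7$ of size $56$, the image of the roots
with $x_7-x_8=1$. For $n=6$ they form the set $M_6\cup-M_6$ of size $54$,
where $M_6$ is the image of the roots with $x_6-1=x_7=x_8$. Writing
$(x_1,\dots,x_5;t)$ for $(x_1,\dots,x_5,t,t,t)$, the $27$ elements of
$M_6$ are
\begin{equation}\label{eq:M6}
(\pm e_i;\tfrac13),\qquad (0;-\tfrac23),\qquad
((\pm\tfrac12)^5;-\tfrac16),
\end{equation}
with an even number of signs $\pm$ equal to $-$ in the last family.

Each $M_n$ lies in a single coset of $\sE_n$. Hence inner products within
$M_n$ are congruent to $\mu_n$ modulo $1$. They belong to
$\{\frac43,\frac13,-\frac23\}$ for $n=6$ and to
$\{\pm\frac32,\pm\frac12\}$ for $n=7$. The Weyl group of $\sE_n$ is
transitive on the roots and on $M_n$. Counting for the root $e_1+e_2$
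gives:
\begin{equation}\label{eq:count}
\text{each root has inner product $1$ with $6$ vectors of $M_6$, resp.\
$12$ of $M_7$.}
\end{equation}

\begin{lemma}\label{lem:roots}
Let $\Lambda$ be a root lattice, $\sE_6^*$, or $\sE_7^*$. Then
$\Vor(\Lambda)$ is the set $S$ of nonzero vectors of norm at most $2$. Two
distinct elements of $S$ with positive inner product are adjacent.
\end{lemma}

\begin{proof}
Since $2<2\mu$, we have $S\subseteq\Vor(\Lambda)$. Let $a,b\in S$ with
$a\cdot b<0$. If both are roots, then $a+b$ has norm at most $2$.
Otherwise its norm is less than $2+\mu$, so again at most $2$. Thus
$a+b\in S\cup\{0\}$, which gives the second claim.

The set $S$ generates $\Lambda$. Write $v\in\Vor(\Lambda)$ as a sum
$s_1+\dots+s_k$ of as few elements of $S$ as possible. By the above, all
$s_i\cdot s_j$ are nonnegative. Lemma~\ref{lem:vor}, applied to
$s_1+(s_2+\dots+s_k)$, forces $k=1$.
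\end{proof}

\section{A kissing number lower bound}

\begin{theorem}\label{thm:kissing}
If an $n$-dimensional lattice $\Lambda$ has $\tau$ minimal vectors, then
\[
\chi(\Lambda)\ge1+\frac{\tau}{2n}.
\]
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:vor} every minimal vector is adjacent to the origin. Two
distinct minimal vectors with positive inner product differ by a vector of
norm less than $2\mu$, so they are adjacent too. Hence the minimal vectors
avoid the color of the origin, and by Lemma~\ref{lem:obtuse} every other
color occurs on at most $2n$ of them.
\end{proof}

\subsection{Application: $\sE_8$ and the Leech lattice}

\begin{theorem}\label{thm:E8Leech}
We have $\chi(\sE_8)=16$ and $\chi(\Lambda_{24})=4096$.
\end{theorem}

\begin{proof}
The lattices have $240$ and $196560$ minimal vectors, so
Theorem~\ref{thm:kissing} gives the lower bounds. By Lemma~\ref{lem:J} it
remains to find an isometry $J$ with $J^2=-1$. For $\sE_8$ take
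$Jx=(-x_2,x_1,-x_4,x_3,-x_6,x_5,-x_8,x_7)$.

In the standard construction of $\Lambda_{24}$ \cite[Chapter~10]{CS}, the
coordinates are indexed by $\mathbb F_{23}\cup\{\infty\}$. The lattice is
invariant under the permutations in $\mathrm{PSL}_2(23)$ and under sign
changes on words of the Golay code. One such word is the set $N$
consisting of $\infty$ and the nonsquares. Let $\varepsilon$ be the sign
change on $N$, and let $\gamma$ be the involution $t\mapsto-1/t$. Since
$-1$ is not a square modulo $23$, $\gamma$ exchanges $N$ with its
complement. So $J=\varepsilon\gamma$ satisfies $J^2=-1$.
\end{proof}

\section{The remaining root lattices and their duals}

\subsection{$\sA_n$, $\sD_n$ and their duals}

The lattice $\sA_n$ consists of the vectors $(x_0,\dots,x_n)\in\ZZ^{n+1}$
with sum zero. Its dual is $p(\ZZ^{n+1})$, where $p$ is the orthogonal
projection onto the span of $\sA_n$.

\begin{theorem}\label{thm:A}
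We have $\chi(\sA_n)=\chi(\sA_n^*)=n+1$.
\end{theorem}

\begin{proof}
The roots of $\sA_n$ are the $e_i-e_j$ with $i\ne j$. So
$x\mapsto\sum_i ix_i\bmod(n+1)$ is a coloring, and the $n+1$ points
$e_i-e_0$ form a clique.

We claim that $\Vor(\sA_n^*)$ consists of the vectors $p(1_I)$, where
$1_I$ is the indicator of a nonempty proper subset $I$ of
$\{0,\dots,n\}$. We use Lemma~\ref{lem:vor} and the identity
\[
(n+1)\,p(a)\cdot p(b)=\sum_{i<j}(a_i-a_j)(b_i-b_j).
\]
Let $p(x)\in\Vor(\sA_n^*)$ with $x\in\ZZ^{n+1}$, and let $I$ be the set
where $x$ is largest. For $a=1_I$ and $b=x-1_I$ all terms are nonnegative,
so $p(x)=p(1_I)$. Conversely, let $a+b=1_I$ with $a,b\in\ZZ^{n+1}$. The
two factors of each term are integers with sum $0$ or $\pm1$, so no term
is positive. If all terms vanish, then $a$ and $b$ are constant on $I$ and
on its complement, and one of them is constant altogether. This proves the
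claim.

Now $p(x)\mapsto\sum_i x_i\bmod(n+1)$ is a coloring, and the points
$p(e_1+\dots+e_k)$ with $0\le k\le n$ form a clique.
\end{proof}

\begin{theorem}\label{thm:D}
For $n\ge4$ we have $\chi(\sD_n)=\chi(\frac12H_n)$ and $\chi(\sD_n^*)=4$.
\end{theorem}

\begin{proof}
The roots of $\sD_n$ are the $\pm e_i\pm e_j$. So $\frac12H_n$ is a
subgraph of $G(\sD_n)$, and reduction modulo $2$ is a graph homomorphism
from $G(\sD_n)$ to $\frac12H_n$.

We have $\sD_n^*=\ZZ^n\cup(h+\ZZ^n)$ with $h=(\frac12,\dots,\frac12)$. A
vector with a coordinate of absolute value at least $1$ is either
$\pm e_i$ or is excluded from $\Vor(\sD_n^*)$ by splitting off $\pm e_i$.
The $\pm e_i$ are minimal. The vectors $v=(\pm\frac12)^n$ also lie in
$\Vor(\sD_n^*)$: in any decomposition of $v$ one summand $a$ is integral,
and $a\cdot(v-a)<0$ if $a\ne0$. So two checkerboard colorings with
disjoint colors, one on each coset of $\ZZ^n$, color $\sD_n^*$. The points
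$0$, $e_1$, $h$, $h-e_1$ form a clique.
\end{proof}

\subsection{$\sE_6^*$ and $\sE_7^*$}

\begin{theorem}\label{thm:duals}
We have $\chi(\sE_6^*)=\chi(\sE_7^*)=16$.
\end{theorem}

\begin{proof}
For $x,y\in L_n$ the norm of $x-y$ is even, and $\pi_n$ lowers it by less
than $1$. By Lemmas~\ref{lem:lift} and~\ref{lem:roots}, $G(\sE_n^*)$ is
therefore isomorphic to the subgraph of $G(\sE_8)$ induced on $L_n$. Since
$L_6\subseteq L_7$, we get
\[
\chi(\sE_6^*)\le\chi(\sE_7^*)\le\chi(\sE_8)=16.
\]

Suppose that $\sE_6^*$ is colored with $15$ colors. The $126$ neighbors of
the origin, namely $54$ minimal vectors and $72$ roots, then fall into
$14$ classes. Each class is obtuse by Lemma~\ref{lem:roots}.

We claim that \emph{a class $X$ containing four minimal vectors contains
no other minimal vector and at most four roots}. Two minimal vectors in
$X$ have inner product $-\frac23$ if both lie in $M_6$ or both in $-M_6$,
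and at most $-\frac13$ otherwise. Among four vectors at least two of the
six pairs are of the first kind. So their sum has norm at most
\[
4\cdot\tfrac43-2\left(2\cdot\tfrac23+4\cdot\tfrac13\right)=0.
\]
Equality must hold. Thus the four vectors are $v_1,v_2\in M_6$ and
$w_1,w_2\in-M_6$, with $v_i\cdot w_j=-\frac13$ and sum zero. Any other
element of $X$ has nonpositive inner product with all four, hence is
orthogonal to all four. It must be a root, because minimal vectors are
never orthogonal.

The vector $u=v_1+v_2=-w_1-w_2$ is minimal, so after applying an
automorphism we may assume $u=(0;\frac23)$. We have $v_1\cdot u=\frac23$,
$w_1\cdot u=-\frac23$, and $v_1\cdot w_1=-\frac13$. By \eqref{eq:M6} this
forces $v_1=(\pm e_i;\frac13)$ and $w_1=(\pm e_j;-\frac13)$ with $i\ne j$.
The roots orthogonal to $u$, $v_1$, $w_1$ are the $\pm e_k\pm e_l$ with
$k,l\in\{1,\dots,5\}\setminus\{i,j\}$. They form a root system
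$\sD_3\cong\sA_3$, so we can write them as $f_a-f_b$ with $f_1,\dots,f_4$
orthonormal. Two of them with the same $a$ have inner product $1$, so $X$
contains at most four. This proves the claim.

Since $54=14\cdot4-2$, at least twelve classes contain four minimal
vectors. These classes have at most $8$ elements each, and the other two
have at most $12$ each by Lemma~\ref{lem:obtuse}. This accounts for at
most $120$ of the $126$ neighbors, a contradiction.
\end{proof}

\subsection{$\sE_6$ and $\sE_7$}

For $c\in-M_n$, the set $c+M_n$ lies in $\sE_n$ and contains the origin.
It is the vertex set of a Schl\"afli polytope if $n=6$, and of a Gosset
polytope if $n=7$.

\begin{lemma}\label{lem:simplex}
Let $c+d_1,\dots,c+d_k$ be distinct points of $c+M_n$ of the same color.
Then $k\le3$ if $n=6$, and $k\le4$ if $n=7$. In case of equality,
$d_1+\dots+d_k=0$.
\end{lemma}

\begin{proof}
For $i\ne j$ we have $\|d_i-d_j\|^2\ge4$, that is,
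$d_i\cdot d_j\le\mu_n-2$. Hence
\[
0\le\|d_1+\dots+d_k\|^2\le k\bigl(\mu_n-(k-1)(2-\mu_n)\bigr).
\]
The right side is $\frac23k(3-k)$ for $n=6$ and $\frac12k(4-k)$ for $n=7$.
\end{proof}

\begin{theorem}\label{thm:E6}
We have $\chi(\sE_6)=9$.
\end{theorem}

\begin{proof}
Lemma~\ref{lem:simplex} gives $\chi(\sE_6)\ge27/3$. Deleting the central
node of the extended Dynkin diagram of $\sE_6$ exhibits a sublattice
$\sA_2\perp\sA_2\perp\sA_2$. It has determinant $27$, hence index $3$.
Each of its cosets induces a copy of $G(\sA_2\perp\sA_2\perp\sA_2)$, which
can be colored with three colors. Use different colors on different
cosets.
\end{proof}

\begin{theorem}\label{thm:E7}
We have $15\le\chi(\sE_7)\le16$.
\end{theorem}

\begin{proof}
The upper bound holds because $G(\sE_7)$ is a subgraph of $G(\sE_8)$.
Suppose that $\sE_7$ is colored with $14$ colors. Fix a color different
from that of the origin, and call it red.

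Let $c\in M_7$. The set $c+M_7$ has $56=14\cdot4$ points. By
Lemma~\ref{lem:simplex} it has exactly four red points
$c+d_1,\dots,c+d_4$, and $d_1+\dots+d_4=0$. The origin is not red, so
$d_i\ne-c$. The four numbers $c\cdot d_i$ therefore lie in
$\{-\frac12,\frac12,\frac32\}$. They add up to zero, so at least two of
them equal $-\frac12$. For such an $i$, the point $r=c+d_i$ is a red root
with $r\cdot c=1$.

Hence there are at least $2\cdot56=112$ pairs $(r,c)$ with $r$ a red root,
$c\in M_7$, and $r\cdot c=1$. By \eqref{eq:count} each root lies in $12$
such pairs. As $9\cdot12<112$, there are at least $10$ red roots. This
holds for each of $13$ colors, but $\sE_7$ has only $126<130$ roots.
\end{proof}

\begin{remark}\label{rem:error}
The $14$-coloring proposed in \cite[Theorem~6.3]{DMMV} slices $\sE_7$ into
layers parallel to $\sA_6$. It uses seven colors on the even layers and
seven on the odd layers, on the grounds that no root joins distinct layers
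of the same parity. Such roots do exist. In the model
$\sE_7=\{x\in\sE_8:\sum_i x_i=0\}$, the layers are $\{x_8=m/2\}$ with
$m\in\ZZ$, and $e_8-e_1$ joins layer $0$ to layer $2$. The even layers
together form $\sA_7$, which needs eight colors.
\end{remark}

This completes the proof of Theorem~\ref{thm:main}.

\appendix

\section{Serre's minima}\label{app:serre}

Let $R$ be the set of roots of an irreducible root lattice of rank $n$,
and let $\mathcal F(x)=\sum_{r\in R}e^{2\pi i\,r\cdot x}$. This function
is real, and $n+\mathcal F$ is the adjoint character of the corresponding
compact Lie group on a maximal torus. For $\sE_7$ and $\sE_8$ we use the
method of positive definite kernels on spheres \cite{DGS}. For $\sE_6$ we
make explicit the Schl\"afli graph argument of \cite[Section~5]{DMMV}. We
determine only the minima, and not the other critical values listed in
\cite{DMMV}.

\begin{theorem}[Serre]
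The minimum of $\mathcal F$ and the resulting spectral bound are as
follows.
\[
\begin{array}{c|cccccc}
 & \sA_n & \sD_n,\ n\text{ even} & \sD_n,\ n\text{ odd}
 & \sE_6 & \sE_7 & \sE_8\\ \hline
\min\mathcal F & -(n+1) & -2n & -2(n-1) & -9 & -14 & -16\\
1-|R|/\min\mathcal F & n+1 & n & n+1 & 9 & 10 & 16
\end{array}
\]
\end{theorem}

\begin{proof}
For $\sA_n$ we have $\mathcal F=|\sum_j e^{2\pi i x_j}|^2-(n+1)$, and the
sum can vanish. For $\sD_n$ we have $\mathcal F=4\sum_{j<l}t_jt_l$ with
$t_j=\cos2\pi x_j$. This is affine in each $t_j$, so the minimum is taken
on $\{\pm1\}^n$, where $\mathcal F=2(\sum_jt_j)^2-2n$.

In the other cases fix $x$ and put $z_v=e^{2\pi i\,v\cdot x}$. For $\sE_6$
consider the positive semidefinite matrix
$K=(c\cdot d+\frac23)_{c,d\in M_6}$. Its entry is $2$ if $c=d$, is $1$ if
$c-d$ is a root, and is $0$ otherwise. By \eqref{eq:count} every root is a
difference $c-d$ in six ways. So $0\le z^*Kz=54+6\mathcal F$, and
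$\mathcal F\ge-9$.

For $\sE_7$ and $\sE_8$ let $N=|R|$, and let $k$ be the number of roots
having inner product $1$ with a given root. Then $(N,k)$ is $(126,32)$ or
$(240,56)$. Put
\[
K=\bigl(f(r\cdot s)\bigr)_{r,s\in R},\qquad
f(t)=\tfrac16\,t(t+1)(t+2).
\]
The coefficients of $f$ are nonnegative and
$(r\cdot s)^j=r^{\otimes j}\cdot s^{\otimes j}$, so $K$ is positive
semidefinite. Its entry is $4$ if $r=s$, is $1$ if $r-s$ is a root, and is
$0$ otherwise. Every root is a difference $r-s$ in $k$ ways, and the
all-ones vector is an eigenvector of $K$ with eigenvalue $k+4$. Keeping
only the component of $z$ along this vector, we get
\[
4N+k\mathcal F=z^*Kz\ge\frac{k+4}{N}\,\mathcal F^2 .
\]
This says $(N-\mathcal F)\bigl(4N+(k+4)\mathcal F\bigr)\ge0$. Hence
$\mathcal F\ge-4N/(k+4)$, which is $-14$ for $\sE_7$ and $-16$ for
$\sE_8$.

Finally, the extended Dynkin diagrams exhibit sublattices
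$\sA_2\perp\sA_2\perp\sA_2\subset\sE_6$, $\sA_7\subset\sE_7$, and
$\sD_8\subset\sE_8$. Their indices are $3$, $2$, $2$, and they contain
$18$, $56$, $112$ roots. Choose $x$ so that $v\mapsto z_v$ is a nontrivial
character of the quotient. Then $\mathcal F(x)$ equals
$18-\frac{54}2=-9$, $56-70=-14$, and $112-128=-16$, respectively.
\end{proof}

\end{document}
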